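\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\LZg}{\mathsf{LZ_{gr}}}
\newcommand{\LZo}{\mathsf{LZ_{opt}}}

\title{A Simple Proof of the Tight Bounds Relating\\
Greedy and Bit-Optimal LZ77 Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a string of length $n$ over an alphabet of size $\sigma$ whose
greedy LZ77 parsing has $z$ phrases. Kosolobov proved that, with integer
codes of logarithmic length, the greedy encoding is
$O(\min\{z,\frac{\log n}{\log\log_\sigma z}\})$ times larger than a
bit-optimal one. He showed that this is tight on constant alphabets, where
the worst ratio is $\Theta(\frac{\log n}{\log\log\log n})$, and that the
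ratio reaches $\Theta(\log n)$ on alphabets of logarithmic size. We give a
short self-contained proof of all these results. The upper bound follows by
merging adjacent phrases of an optimal parsing. All the lower bounds come
from one string, built by listing pairs of codewords in Z-order, which
replaces three constructions based on Gray codes and Steiner systems. The
same string gives tight bounds for every alphabet size, a case that was left
open.
\end{abstract}

\section{Introduction}

The Lempel--Ziv scheme LZ77~\cite{LZ77} cuts a string into phrases and
describes each phrase by a reference to earlier text followed by one explicit
letter. The usual way to choose the phrases is greedy: from left to right,
each phrase is made as long as possible. This gives the fewest
phrases~\cite{LZ76,SS}, but not always the fewest bits. With variable-length
codes, such as those of Elias~\cite{Elias}, one reference to a distant
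position can cost more than several references to nearby ones.

Let $\LZg$ and $\LZo$ be the sizes in bits of the greedy and of an optimal
encoding of a string of length $n$. Ferragina, Nitto, and
Venturini~\cite{FNV} showed that the ratio $\LZg/\LZo$ is always $O(\log n)$
and is sometimes $\Omega(\frac{\log n}{\log\log n})$.\footnote{Logarithms
without a subscript are binary.} Kosolobov~\cite{K} then proved the following
three theorems, in which $\sigma$ is the alphabet size and $z$ is the number
of greedy phrases.
\begin{enumerate}
\item[(A)] Every string satisfies
$\LZg/\LZo=O(\min\{z,\frac{\log n}{\log\log_\sigma z}\})$.
\item[(B)] For all $n>1$, $\sigma\in[2..n]$, and
$z\in[\sigma..\frac{n}{\log_\sigma n}]$, some string of length $n$ with
$\sigma$ distinct letters and $\Theta(z)$ greedy phrases satisfies
$\LZg/\LZo=\Omega(\min\{z,\frac{\log n}{\log\log_\sigma z+\log\sigma}\})$.
\item[(C)] For all $n>1$, some string of length $n$ over an alphabet of size
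$O(\log n)$ satisfies $\LZg/\LZo=\Omega(\log n)$.
\end{enumerate}
Together, (A) and (B) give the main result of~\cite{K}: on constant alphabets
the worst ratio is $\Theta(\min\{z,\frac{\log n}{\log\log z}\})$, and it is
$\Theta(\frac{\log n}{\log\log\log n})$ as a function of $n$ alone. The tight
bound in terms of $n,z,\sigma$ for arbitrary alphabets was left open. We know
of no proofs of (A)--(C) other than the original ones.

In~\cite{K}, (A) is proved by superimposing the greedy and optimal parsings,
bounding their overlaps, and charging the optimal phrases to the greedy ones.
Statement (B) uses two constructions based on Gray codes, one for
$\sigma\ge3$ and one for $\sigma=2$. Statement (C) uses a third construction,
a recursive hierarchy of Steiner systems, whose length and cost are found by
solving two recurrences.

Our proof of (A) works with the optimal parsing only, and uses nothing about
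the greedy parsing except that it has the fewest phrases. For (B) and (C) we
use a single string, the same for all alphabets, whose analysis comes down to
the fact that an integer has on average at most one trailing zero in binary.
This string also shows that (A) is tight for every $\sigma$. The bounds are
collected in Table~\ref{tbl}, where
\[
\lambda=\log(2+\log_\sigma z).
\]
Note that $\lambda\ge\max\{1,\log\log_\sigma z\}$, so an upper bound with
$\lambda$ in the denominator implies (A), and it remains meaningful for small
$z$.

\begin{table}[ht]
\centering
\caption{The worst-case ratio $\LZg/\LZo$. The first row is the main result
of~\cite{K}; the tight bounds in the other rows are, to our knowledge, new.}
\label{tbl}
\medskip
\begin{tabular}{r|c|c}
\toprule
& parameters $n,\sigma$ & parameters $n,z,\sigma$\\
\midrule
$\sigma=O(1)$ & $\Theta(\frac{\log n}{\log\log\log n})$
 & $\Theta(\min\{z,\frac{\log n}{\log\log z}\})$\\[4pt]
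at most $\sigma$ letters & $\Theta(\frac{\log n}{\log(2+\log_\sigma\log n)})$
 & $\Theta(\min\{z,\frac{\log n}{\lambda}\})$\\[4pt]
exactly $\sigma$ letters &
 & $\Theta(\min\{z,\frac{\log n}{\lambda},\frac{z\log n}{\sigma\log\sigma}\})$\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are borrowed. The plan of estimating $\LZg$ and $\LZo$
separately, and the estimate in Lemma~\ref{lem:opt}, are from~\cite{K}; only
our proof of that estimate differs. Counting short distinct words goes back
to~\cite{LZ76}, and it is applied to pairs of adjacent phrases
in~\cite{KVNP}. The use of a long run to make greedy references expensive is
from~\cite{FNV}, who credit an example in~\cite{KM}. Writing a list twice
with different terminators is from~\cite{K}, where a list of all pairs of
letters also appears, as a first attempt at (C) that loses a factor
$\log\sigma$. What we add is the order of the pairs. It is Morton's
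Z-order~\cite{Morton}, and its locality at all scales is familiar from
cache-oblivious algorithms~\cite{FLPR,Johnson}.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} proves (A).
Section~\ref{sec:lower} gives the matching example, which completes the proof
of the main result and also yields (C). Section~\ref{sec:alphabets} treats
strings in which all $\sigma$ letters must occur and obtains (B) in that
form. Section~\ref{sec:concl} concludes. No external result is used in the
proofs.

\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{K}. By $[i..j]$ we mean the set of integers
between $i$ and $j$ inclusive. A string $s$ has length $|s|=n\ge2$ and its
letters are integers from $[0..n]$. It is \emph{over an alphabet of size
$\sigma\ge2$} if it contains at most $\sigma$ distinct letters. A substring
$s[i..j]$ is \emph{repeated} if the same word also occurs at a starting
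position smaller than $i$ (overlaps are allowed), and \emph{leftmost}
otherwise. Every part of a repeated substring is repeated.

A substring $s[i..j]$ is \emph{admissible} if $i=j$ or if its \emph{copied
part} $s[i..j{-}1]$ is repeated. An \emph{LZ77 parsing} is a partition of $s$
into admissible substrings, called \emph{phrases}. The \emph{greedy} parsing
takes, from left to right, the longest admissible substring at each step. Its
first phrase is one letter, so it has $z\ge2$ phrases. The next lemma is
classical~\cite{LZ76,SS}.

\begin{lemma}\label{lem:fewest}
Every LZ77 parsing of $s$ has at least $z$ phrases.
\end{lemma}
\begin{proof}
Let the $i$th phrase end at position $p_i$ in the greedy parsing and at $q_i$
in the other parsing, with $p_0=q_0=0$ and $p_i=n$ for $i>z$. We show
$p_i\ge q_i$ by induction, which suffices. If $p_{i-1}\ge q_i$, this is
clear. Otherwise $q_{i-1}\le p_{i-1}<q_i$, so $s[p_{i-1}{+}1..q_i]$ is a
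suffix of a phrase. It is therefore admissible, and $p_i\ge q_i$.
\end{proof}

A phrase $s[i..j]$ is encoded as a triple $\langle d,\ell,c\rangle$. Here
$\ell=j-i+1$, $c=s[j]$, and $i-1-d$ is the starting position of an earlier
occurrence of the copied part ($d=0$ if $\ell=1$). The three numbers are
written with fixed codes that spend $\Theta(\log(x+1))$ bits on a positive
integer $x$. Thus the phrase costs
\[
\Theta\bigl(\log(d+1)+\log(\ell+1)+\log(c+1)\bigr)
\]
bits. All hidden constants below depend only on these codes, unless we assume
that some other quantity is constant. We write $\LZo$ for the least total
cost of an encoding of $s$, and $\LZg$ for the least total cost of an
encoding of the greedy parsing.

\section{Upper Bound}\label{sec:upper}

Since $d,\ell,c\le n$, we have $\LZg=O(z\log n)$. It remains to bound $\LZo$
from below.

\begin{lemma}\label{lem:opt}
A string of length $n$ over an alphabet of size $\sigma$ with $z$ greedy
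phrases satisfies $\LZo=\Omega(\log n+z\lambda)$.
\end{lemma}
\begin{proof}
Give a word $u$ the \emph{weight} $\log(|u|+1)$, and let $W$ be the total
weight of the phrases of an optimal encoding. Then $\LZo=\Omega(W)$.
Concatenating words never increases their total weight, because
$|u|+|v|+1\le(|u|+1)(|v|+1)$. In particular, $W\ge\log(n+1)$.

While some two adjacent phrases together form a repeated substring, merge
them. The result is an LZ77 parsing $f_1f_2\cdots$ of weight at most $W$, and
it has at least $z$ phrases by Lemma~\ref{lem:fewest}. The substrings
$f_1f_2,\ f_3f_4,\ \dots$ are now all leftmost, so they are distinct words.
We have thus found at least $\lfloor z/2\rfloor\ge z/3$ distinct words of
total weight at most $W$.

Sort these words by length. If the $i$th one has length $a$, then
$i\le\sigma+\dots+\sigma^a<\sigma^{a+1}$, so its weight exceeds
$\log\log_\sigma i$ for $i>1$. Every weight is also at least $1$. At least
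$z/6$ of the words have $i\ge z/6$, and therefore
\[
W\ \ge\ \frac z6\,\log\max\Bigl\{2,\ \log_\sigma\frac z6\Bigr\}
\ =\ \Omega(z\lambda).\qedhere
\]
\end{proof}

Dividing $O(z\log n)$ by each of the two terms in Lemma~\ref{lem:opt} gives
(A).

\begin{theorem}\label{thm:upper}
A string of length $n$ over an alphabet of size $\sigma$ with $z$ greedy
phrases satisfies $\LZg/\LZo=O(\min\{z,\frac{\log n}{\lambda}\})$.
\end{theorem}

\section{Lower Bound}\label{sec:lower}

The example lists all pairs of $k$ codewords twice, with a long gap between
the two lists. The greedy parser copies each pair of the second list across
the gap. A better parser copies the two codewords separately from pairs close
by, which the following order makes possible. Let $\nu(x)$ be the number of
trailing zeros in the binary expansion of an integer $x>0$.

\begin{lemma}[Z-order]\label{lem:z}
Let $k$ be a power of two. The pairs $(x,y)\in[0..k{-}1]^2$ can be listed so
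that $(x,y{-}1)$ precedes $(x,y)$ by at most $4^{\nu(y)}$ places if $y>0$,
and $(x{-}1,y)$ precedes $(x,y)$ by at most $2\cdot4^{\nu(x)}$ places if
$x>0$.
\end{lemma}
\begin{proof}
Let $\varphi(x)$ be the binary expansion of $x$ read in base $4$. Put $(x,y)$
in place $2\varphi(x)+\varphi(y)$. This interleaves the bits of $x$ and $y$,
so each place in $[0..k^2{-}1]$ is used once. Subtracting $1$ from $x$ clears
bit number $\nu(x)$ and sets all lower bits, so
$0<\varphi(x)-\varphi(x-1)\le4^{\nu(x)}$, and likewise for $y$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all integers $n\ge2$, $\sigma\in[2..n]$, and
$z\in[2..\frac{n}{\log_\sigma n}]$, there is a string of length $n$ with
letters in $[0..\sigma{-}1]$ that has $\Theta(z)$ greedy phrases and
satisfies $\LZg/\LZo=\Omega(\min\{z,\frac{\log n}{\lambda}\})$.
\end{theorem}
\begin{proof}
For $z<400$ the claimed ratio is a constant, and $0^{n-1}1$ will do. Let
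$z\ge400$, so that also $n\ge400$.

\smallskip\noindent\emph{The string.}
Let $k\ge2$ be the largest power of two with $k^2\le z/100$, so
$k^2=\Theta(z)$. Put $m=\lceil\log_\sigma k\rceil$. A number $x\in[0..k{-}1]$
with base-$\sigma$ digits $x_1,\dots,x_m$ gets the \emph{codeword}
\[
u_x=1\,x_1\,1\,x_2\cdots1\,x_m\,1.
\]
For $c\in\{0,1\}$, let $P_c$ be the concatenation of the $k^2$ \emph{blocks}
$u_xu_y00c$, taken in the order of Lemma~\ref{lem:z}. Our string is
\[
s=P_0\;0^g1\;P_1,
\]
where $g$ is chosen so that $|s|=n$. Each block has length $b=4m+5$. From
$m\le1+\log_\sigma z$ we get $\log b=O(\lambda)$, and also
$b\le13\log_\sigma n\le13n/z$, since $z\le n$ and $\sigma\le n$. Hence
$|P_0P_1|=2k^2b\le0.26n$ and $g\ge0.7n$.

\smallskip\noindent\emph{The greedy encoding.}
Codewords begin and end with $1$ and do not contain $00$. So a maximal run of
two or more zeros can start only immediately after the second codeword of a
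block. All such runs have length at most $3$, except for the run $R=0^{g+3}$
that starts in the last block of $P_0$.

The first four letters of $R$ form a leftmost substring, which cannot lie in
a copied part. So the phrase containing the first letter of $R$ ends at one
of these four letters. The rest of $R$ is repeated (shift it left by one),
and $00001$ occurs only once in $s$. Hence the next phrase is the rest of $R$
followed by $1$, and a new phrase starts at the beginning of $P_1$.

The word $u_xu_y00$ ends with $100$. By the remark on runs, it occurs only as
a prefix of a block. It therefore occurs exactly twice: in $P_0$ followed by
$0$, and in $P_1$ followed by $1$. So a greedy phrase that starts at a block
of $P_1$ is exactly this block, and it has $d\ge g$. By induction, all $k^2$
blocks of $P_1$ are such phrases, and $\LZg=\Omega(z\log n)$.

\smallskip\noindent\emph{A cheap encoding.}
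As $P_0$ ends with $0$, the substring $0^g1$ can be one phrase, costing
$O(\log n)$ bits. In each of $P_0$ and $P_1$, parse the block of the pair
$(x,y)$ as follows.
\begin{itemize}
\item The three final letters are one-letter phrases, costing $O(1)$ bits.
\item If $y>0$, then $u_x$ is one phrase, copied from the block of
$(x,y{-}1)$. It has $d\le4^{\nu(y)}b$, length less than $b$, and last letter
$1$, so it costs $O(\lambda+\nu(y))$ bits.
\item If $x>0$, then $u_y$ is one phrase, copied from the block of
$(x{-}1,y)$. In the same way, it costs $O(\lambda+\nu(x))$ bits.
\end{itemize}
Since $\sum_{x=1}^{k-1}\nu(x)\le\frac k2+\frac k4+\cdots=k$, these phrases
cost $O(k^2\lambda)$ bits in total. Only $4k$ codewords of $s$ remain, and we
spell them out in one-letter phrases. Each has at most $2\log k+1$ letters,
all smaller than $k$, so together they cost $O(k\log^2k)=O(k^2)$ bits. Thus
$\LZo=O(\log n+z\lambda)$.

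This parsing has $O(k^2)$ phrases. By Lemma~\ref{lem:fewest}, the number of
greedy phrases lies between $k^2$ and $O(k^2)$, so it is $\Theta(z)$.
Finally,
\[
\frac{\LZg}{\LZo}=\Omega\Bigl(\frac{z\log n}{\log n+z\lambda}\Bigr)
=\Omega\Bigl(\min\Bigl\{z,\frac{\log n}{\lambda}\Bigr\}\Bigr).\qedhere
\]
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} match for every $\sigma$. We now
eliminate $z$.

\begin{corollary}\label{cor:n}
Let $\sigma\in[2..n]$ and $\mu=\log(2+\log_\sigma\log n)$. The maximum of
$\LZg/\LZo$ over strings of length $n$ over an alphabet of size $\sigma$ is
$\Theta(\frac{\log n}{\mu})$. In particular, it is
$\Theta(\frac{\log n}{\log\log\log n})$ for constant $\sigma$, and it is
$\Theta(\log n)$ when $\sigma\ge\log^\epsilon n$ for a constant $\epsilon>0$.
\end{corollary}
\begin{proof}
We may assume that $n$ is large. If $z\le\sqrt{\log n}$, then
$z=O(\frac{\log n}{\mu})$, because $\mu\le\log(2+\log\log n)$. Otherwise
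$\lambda\ge\log(2+\frac12\log_\sigma\log n)\ge\mu/2$. In both cases
Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, apply
Theorem~\ref{thm:lower} with $z=\lceil\log n\rceil$, for which
$\lambda\le\mu+1\le2\mu$.
\end{proof}

This completes the proof of the main result of~\cite{K}. The case
$\sigma=\lceil\log n\rceil$ of the corollary gives (C).

\section{Arbitrary Alphabets}\label{sec:alphabets}

The string of Theorem~\ref{thm:lower} need not use every available letter,
whereas the strings in (B) do. Requiring all letters to occur adds one term
to the answer. Put
\[
\rho=\min\Bigl\{z,\ \frac{\log n}{\lambda},\
\frac{z\log n}{\sigma\log\sigma}\Bigr\}.
\]

\begin{theorem}\label{thm:exact}
A string of length $n$ with exactly $\sigma\ge2$ distinct letters and $z$
greedy phrases satisfies $\LZg/\LZo=O(\rho)$. Conversely, for all integers
$n\ge2$, $\sigma\in[2..n]$, and $z\in[\sigma..\frac{n}{\log_\sigma n}]$, some
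string of length $n$ with exactly $\sigma$ distinct letters has $\Theta(z)$
greedy phrases and satisfies $\LZg/\LZo=\Omega(\rho)$.
\end{theorem}
\begin{proof}
The leftmost occurrence of a letter cannot lie in a copied part, so it is the
explicit letter $c$ of some phrase. The letters are distinct non-negative
integers, so $\LZo=\Omega(\log\sigma!)=\Omega(\sigma\log\sigma)$. Together
with $\LZg=O(z\log n)$ and Theorem~\ref{thm:upper}, this proves the first
claim.

If $z<400$ or $\sigma>n/2$, then $z=\Theta(\sigma)$ and $\rho=O(1)$, and we
take the string $0^{n-\sigma+1}\,1\,2\cdots(\sigma{-}1)$, which has $\sigma$
greedy phrases. Otherwise, take the string $s$ of Theorem~\ref{thm:lower},
decrease $g$ by $\sigma-2$, and append the letters $2,3,\dots,\sigma-1$. We
still have $g\ge0.2n$, so the analysis of the greedy encoding is unchanged.
The cheap parsing gains fewer than $\sigma\le z$ one-letter phrases of
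$O(\log\sigma)$ bits each. So there are still $\Theta(z)$ greedy phrases, and
the ratio is
$\Omega(\frac{z\log n}{\log n+z\lambda+\sigma\log\sigma})=\Omega(\rho)$.
\end{proof}

Statement (B) follows, because $z\ge\sigma$ gives
$\frac{z\log n}{\sigma\log\sigma}\ge\frac{\log n}{\log\sigma}$ and
$\lambda=O(\log\log_\sigma z+\log\sigma)$.

The theorem also answers a second question from~\cite{K}: whether the ratio
can be $\Omega(\log n)$ on strings that are not extremely compressible. For
large $n$, the choice $\sigma=\lceil\sqrt n\rceil$ and $z=\lfloor n/2\rfloor$
gives $\rho=\Theta(\log n)$ on a string with $\Theta(n)$ greedy phrases.

\begin{remark}
The results carry over to the variant of LZ77 from~\cite{SS}, in which a
phrase is either an explicit letter or a repeated substring encoded by
$\langle d,\ell\rangle$. The proofs of Lemmas~\ref{lem:fewest}
and~\ref{lem:opt} apply verbatim, and the leftmost occurrence of each letter
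is still explicit. In the string $s$, delete the $1$ after $0^g$ and the last
letter of each block of $P_1$, and increase $g$ to restore the length. The
greedy phrase containing the first letter of $R$ now ends within the first
three letters of $R$, and the next phrase is the rest of $R$. Each shortened
block $u_xu_y00$ is then a greedy phrase copied from $P_0$, since it is
followed by $0$ in $P_0$ but not in $P_1$. The cheap parsing is the same,
with the deleted letters omitted.
\end{remark}

\section{Concluding Remarks}\label{sec:concl}

For codes of logarithmic length, Theorems~\ref{thm:upper}, \ref{thm:lower},
and~\ref{thm:exact} determine the worst ratio $\LZg/\LZo$ up to a constant
factor in terms of $n$, $z$, and $\sigma$. The reason behind them is that the
cost of merely writing down the phrase lengths, $\Omega(\log n+z\lambda)$, is
unavoidable, while the Z-order keeps the distances so short that they cost no
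more than this.

Our arguments rely on the cost of a number being fixed in advance. They say
nothing about compressors that entropy code the fields of their phrases, and
the corresponding problem raised in~\cite{K} is not addressed here.

\end{document}
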